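\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\CeqP}{\mathsf{C_{=}P}}
\newcommand{\GapP}{\mathsf{GapP}}
\newcommand{\MIXED}{\textnormal{MIXED-PIT}}

\title{Between commuting and non-commuting variables:\\
identity testing is PSPACE-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Identity testing for circuits of polynomial degree has an efficient randomized algorithm
when all variables commute, and another when no two of them do. We study the case in between,
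where the variables come in $k$ blocks, different blocks commute, and no relation holds inside
a block. For a fixed number of blocks, the problem for formulas and symbolic matrices is known
to be in $\mathsf{P}$.

We prove that for circuits, with $k$ part of the input, the problem is $\PSPACE$-complete, and
that it is $\CeqP$-complete for circuits of polynomial degree. Under the Exponential Time
Hypothesis, circuits of size $s$ cannot be tested in time $f(k)s^{o(k)}$. The main tool is a
simulation. A circuit on $k$ blocks can store a tensor of order $k$ in a single gate, form
Kronecker products, and apply any surjective linear map to one index, all without losing the
information of whether the tensor is zero. We also prove $\PSPACE$-hardness when the blocks are
copies of any non-commutative domain.
\end{abstract}

\section{Introduction}

The object of this paper is the algebra
\[
R_k=\F\langle x_1,y_1\rangle\otimes\cdots\otimes\F\langle x_k,y_k\rangle .
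\]
Its elements are polynomials in $2k$ variables in which variables with different indices commute,
while $x_j$ and $y_j$ satisfy no relation. We call the pair $x_j,y_j$ the $j$th \emph{block}.
The monomials are $k$-tuples of words, and they form a basis of $R_k$. The algebra contains both
the commutative ring $\F[y_1,\dots,y_k]$ and the free algebra $\F\langle x_1,y_1\rangle$.

A \emph{circuit} has leaves labelled by variables and constants, and addition and (ordered)
multiplication gates of fan-in two. Its \emph{size} is its number of nodes. The problem \MIXED{}
asks, given $k$ and a circuit with integer constants, whether the circuit computes $0$ in $R_k$
over $\F=\Q$. Our main result determines its complexity.

\begin{theorem}\label{thm:main}
\MIXED{} is $\PSPACE$-complete.
\end{theorem}

The next theorem shows how the difficulty grows with the number of blocks.

\begin{theorem}\label{thm:clique}
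Given a graph on $n$ vertices and $k\ge2$, one can construct in time $\poly(n,k)$ a circuit over
$R_k$ of size $O(k^3n^4)$ which is non-zero if and only if the graph has a $k$-clique.
Consequently, unless the Exponential Time Hypothesis fails, no algorithm solves \MIXED{} on
circuits of size $s$ in time $f(k)s^{o(k)}$, for any computable function $f$.
\end{theorem}

Both reductions use only the constants $0,\pm1$ and are correct over every field. They are
deterministic, so Theorem~\ref{thm:clique} also rules out randomized algorithms under the
randomized form of the hypothesis.

We should say at once what is not achieved. These are hardness results for circuits. They do not
settle the central questions of the area, such as derandomizing commutative identity testing or
testing one-block circuits of exponential degree in polynomial time. They also leave open the
complexity of symbolic matrices when $k$ is unbounded. In scope they are more modest than the
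algorithm of \cite{GGOW} from which we start.

\subsection{The Two Extremes}

When all variables commute, a circuit of any degree can be tested in randomized polynomial time
by evaluating it at a random point modulo a random prime \cite{Sch,IM}.

When no variables commute, Raz and Shpilka \cite{RS} gave a deterministic polynomial time test for
formulas and branching programs. Garg, Gurvits, Oliveira and Wigderson \cite{GGOW} used operator
scaling to decide invertibility of symbolic matrices over the free skew field, which also handles
formulas with division. Ivanyos, Qiao and Subrahmanyam \cite{IQS} then gave an algorithm that works
in every characteristic. For circuits of polynomial degree there is the randomized test of Bogdanov
and Wee \cite{BW}. For circuits of exponential degree, polynomial time tests are known for sparse
polynomials \cite{AJMR} and for homogeneous circuits of constant depth \cite{LS}, but not in
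general.

\subsection{Partially Commuting Variables}

Among the directions proposed in \cite{GGOW} is to learn more about how the commutative and
non-commutative problems are related. The algebras $R_k$ are a natural place to look. Branching
programs over $R_k$ are acyclic weighted automata with $k$ tapes. Harju and Karhum\"aki \cite{HK}
proved that equivalence of weighted multitape automata is decidable, and Worrell \cite{Wor} gave a
randomized polynomial time algorithm for each fixed $k$. The algebra $R_k$ has a universal skew
field of fractions \cite{KVV}. Arvind, Chatterjee and Mukhopadhyay \cite{ACM} showed that, for each
fixed $k$, the rank of a symbolic matrix over this skew field can be computed in deterministic
polynomial time. These are the works closest to ours.

In both algorithms the exponent of the running time grows with $k$. For a deterministic algorithm
this is expected, since $R_k$ contains $k$ commuting variables. One might still hope that randomness
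removes the dependence on $k$, as it does for commuting variables. Theorems~\ref{thm:main} and
\ref{thm:clique} show that for circuits it does not, under standard assumptions.

\subsection{Other Algebras and Low Degree}

Freeness of the blocks is not needed for $\PSPACE$-hardness. Write $[a,b]=ab-ba$. For an algebra $A$
and elements $x,y\in A$, let $x_j,y_j$ be their copies in the $j$th factor of $A^{\otimes k}$.

\begin{theorem}\label{thm:general}
Let $A$ be a unital algebra over a field, and let $x,y\in A$ be such that $[x,y]$ is not nilpotent.
It is $\PSPACE$-hard to decide, given $k$ and a circuit in the $x_j,y_j$ with constants $0,\pm1$,
whether the circuit computes $0$ in $A^{\otimes k}$.
\end{theorem}

This applies to every non-commutative domain, such as the Weyl algebra, a quantum plane, or the
enveloping algebra of a non-abelian Lie algebra. In Section~\ref{sec:weyl} we also extend
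Theorem~\ref{thm:clique} to Weyl algebras.

The circuits behind Theorem~\ref{thm:main} have exponential degree. Bounding the degree lowers the
complexity but leaves the problem hard. The \emph{formal degree} of a leaf is $1$, that of a sum is
the maximum over its children, and that of a product is the sum over its children.

\begin{theorem}\label{thm:lowdeg}
\MIXED{} is $\CeqP$-complete when a bound on the formal degree is given in unary. Hardness also
holds in $A^{\otimes k}$, for every unital $\Q$-algebra $A$ and all $x,y\in A$ with $[x,y]\ne0$.
\end{theorem}

Thus the problem that is in $\mathsf{coRP}$ at both extremes is already $\mathsf{coNP}$-hard in
between.

\subsection{Origins of the Proof}

A commutative circuit cannot in general remove unwanted monomials from a polynomial it has computed.
If it is given gates that substitute constants for variables, it gains the power of polynomial space.
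This was shown by Poizat \cite{Poi} and Malod \cite{Mal}, and is closely related to the arithmetization
and degree reduction in the proof of $\mathsf{IP}=\PSPACE$ \cite{Sha,She}. In the Weyl algebra a
commutator is a derivative, so our results for that algebra are close to this known phenomenon.

In a free block there is no relation that turns a commutator into a derivative. Nevertheless a
commutator can remove one chosen direction and keep everything else.

\begin{example}\label{ex:comm}
Let $u=x_1g+y_1h$, where $g$ and $h$ involve only the other blocks. Then
\[
[u,x_1]=[y_1,x_1]\,h,\qquad [u,x_1-y_1]=[y_1,x_1]\,(g+h).
\]
So a commutator can select one value of the first index, or sum over both values. The price is a
known non-zero factor in the first block.
\end{example}

Our contribution is to iterate this example. The resulting factors are kept linearly independent and
are used as the new names of the index values, so that a block can be reused indefinitely. This is
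what yields a lower bound of $s^{\Omega(k)}$ with only $k$ blocks.

Two further ingredients are borrowed. Theorem~\ref{thm:lowdeg} uses the familiar expression of the
permanent as a mixed derivative of a product of linear forms. The polynomial space upper bound uses
the basis isolating weights of Agrawal, Gurjar, Korwar and Saxena \cite{AGKS}. For one block a
polynomial space test was already known; see the discussion of related work in \cite{Lu}.

\subsection{Organization}

Section~\ref{sec:sim} defines tensor programs and simulates them by circuits.
Section~\ref{sec:hard} deduces Theorem~\ref{thm:clique} and the hardness half of
Theorem~\ref{thm:main}, and Section~\ref{sec:upper} proves the other half. Section~\ref{sec:other}
treats other algebras and low degree. Section~\ref{sec:open} lists open problems.

\section{Tensor Programs and Their Simulation}\label{sec:sim}

We first describe a simple model of computation whose values are tensors with exponentially many
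entries. We then show that circuits over $R_k$ simulate it efficiently. In this section $\F$ is any
field.

\subsection{Tensor Programs}

A tensor of \emph{format} $(n_1,\dots,n_k)$, with all $n_j\ge1$, is an element of
$\F^{n_1}\otimes\cdots\otimes\F^{n_k}$. We refer to the $k$ factors as \emph{modes}. If $T$ and $T'$
have formats $(n_j)$ and $(n'_j)$, their \emph{Kronecker product} $T\boxtimes T'$ is $T\otimes T'$,
viewed as a tensor whose $j$th mode is $\F^{n_j}\otimes\F^{n'_j}$.

\begin{definition}
A \emph{tensor program} of order $k$ and length $m$ is a sequence $T_1,\dots,T_m$ of tensors with $k$
modes, each specified in one of three ways:
\begin{enumerate}
\item[(a)] by its format and a list of its non-zero entries;
\item[(b)] as the Kronecker product of two earlier tensors;
\item[(c)] by applying a given surjective linear map to one mode of an earlier tensor.
\end{enumerate}
Its \emph{width} is the largest dimension of a mode of any $T_i$, and its \emph{output} is $T_m$.
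The program is \emph{combinatorial} if all listed entries equal $1$ and every map in (c) sends each
standard basis vector to a standard basis vector or to $0$.
\end{definition}

\begin{theorem}[Simulation]\label{thm:sim}
From a tensor program of order $k$, length $m$ and width $N$, with $E$ listed entries in total, one
can construct a circuit over $R_k$ of size $O(kE+mkN+mN^2)$ which computes $0$ if and only if the
output of the program is $0$. For a combinatorial program the construction takes polynomial time and
uses only the constants $0,\pm1$.
\end{theorem}

\subsection{Codes in a Free Algebra}

Let $H_d\subseteq\F\langle x,y\rangle$ be the space of homogeneous polynomials of degree $d$. We need
two elementary facts about it.

\begin{lemma}\label{lem:free}
Multiplication $H_d\otimes H_e\to H_{d+e}$ is an isomorphism. If $u,w\in H_d$ and $w\neq0$, then
$[u,w]=0$ if and only if $u\in\F w$.
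\end{lemma}

\begin{proof}
A word of length $d+e$ splits uniquely into a prefix of length $d$ and a suffix of length $e$. This
gives the first statement. It follows that $uw=wu$ implies $u\otimes w=w\otimes u$. Choose a linear
functional $\lambda$ with $\lambda(w)=1$ and apply it to the second factor, to get $u=\lambda(u)w$.
The converse is clear.
\end{proof}

\begin{definition}
A \emph{code} on $\F^n$ is an injective linear map $\iota:\F^n\to H_d$, for some $d\ge1$. A circuit
\emph{holds} the code if each $\iota(e_a)$ is computed at one of its nodes.
\end{definition}

The next lemma is the heart of the simulation. It realizes a surjective linear map by commutators,
at the cost of changing the code.

\begin{lemma}\label{lem:quotient}
Let $\iota$ be a code on $\F^n$ and let $P:\F^n\to\F^{n'}$ be surjective, with $n'\ge1$. Put $r=n-n'$.
There are $w_1,\dots,w_r\in\F\langle x,y\rangle$ and a code $\iota'$ on $\F^{n'}$ such that
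\begin{equation}\label{eq:quotient}
[\,\cdots[[\iota(v),w_1],w_2],\dots,w_r]=\iota'(Pv)\qquad\text{for all }v\in\F^n .
\end{equation}
A circuit that holds $\iota$ can be extended by $O(n^2)$ nodes so that it computes all the $w_i$ and
holds $\iota'$.
\end{lemma}

\begin{proof}
Let $\iota$ take values in $H_d$, and let $v_1,\dots,v_r$ be a basis of $\ker P$. Put $\varphi_0=\iota$,
and for $i=1,\dots,r$ define
\[
w_i=\varphi_{i-1}(v_i),\qquad \varphi_i(v)=[\varphi_{i-1}(v),w_i].
\]
We claim that $\varphi_i$ is a linear map into $H_{2^id}$ whose kernel is the span of $v_1,\dots,v_i$.
This holds for $i=0$. If it holds for $i-1$, then $w_i\ne0$, and $w_i$ lies in the same space
$H_{2^{i-1}d}$ as every $\varphi_{i-1}(v)$. By Lemma~\ref{lem:free}, $\varphi_i(v)=0$ exactly when
$\varphi_{i-1}(v-\gamma v_i)=0$ for some $\gamma\in\F$. This proves the claim for $i$.

In particular $\ker\varphi_r=\ker P$. Since $P$ is surjective, $\varphi_r=\iota'\circ P$ for an
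injective linear map $\iota'$, which gives \eqref{eq:quotient}.

If the $n$ values $\varphi_{i-1}(e_a)$ are available, then $w_i$ and the $n$ values $\varphi_i(e_a)$
cost $O(n)$ further nodes. Finally, $\iota'(e_b)=\varphi_r(v)$ for any $v$ with $Pv=e_b$, and this is a
linear combination of the $\varphi_r(e_a)$. The total is $O(n^2)$.
\end{proof}

\subsection{Proof of the Simulation Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:sim}]
Say that a circuit \emph{holds} a tensor $T$ of format $(n_1,\dots,n_k)$ if it holds, for each $j$, a
code $\iota_j$ on $\F^{n_j}$ in the variables of block $j$, and one of its nodes computes
\[
u=(\iota_1\otimes\cdots\otimes\iota_k)(T)\in R_k .
\]
A tensor product of injective linear maps is injective, so $u=0$ if and only if $T=0$. It therefore
suffices to build a circuit that holds $T_1,\dots,T_m$ in turn. Different tensors may have different
codes.

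\emph{Step (a).} Take $\iota_j(e_a)=x_j^a\,y_j^{\,n_j-a}$ for $1\le a\le n_j$. These are distinct words
of length $n_j$. The codes cost $O(kN)$ nodes, and $u$ costs $O(k)$ nodes for each listed entry.

\emph{Step (b).} Let $T,T'$ be held as $u,u'$, with codes $\iota_j,\iota'_j$. By Lemma~\ref{lem:free},
$\iota''_j(e_a\otimes e_b)=\iota_j(e_a)\iota'_j(e_b)$ defines a code. Multiplication in $R_k$ is
performed block by block, so
\[
uu'=(\iota''_1\otimes\cdots\otimes\iota''_k)(T\boxtimes T').
\]
This step costs at most $kN+1$ nodes.

\emph{Step (c).} Suppose that $P$ is applied to mode $j$. Apply Lemma~\ref{lem:quotient} to $\iota_j$,
and replace $u$ by $[u,w_i]$ for $i=1,\dots,r$ in order. For $w$ in block $j$,
\[
[u_1\otimes\cdots\otimes u_k,\,w]=u_1\otimes\cdots\otimes[u_j,w]\otimes\cdots\otimes u_k .
\]
By linearity and \eqref{eq:quotient}, the result is
$(\iota_1\otimes\cdots\otimes\iota'_jP\otimes\cdots\otimes\iota_k)(T)$. So the circuit holds the new
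tensor, at a cost of $O(N^2)$ nodes.

Summing the costs gives the size bound. For a combinatorial map $P$, choose for each $b$ an index
$a(b)$ with $Pe_{a(b)}=e_b$. A basis of $\ker P$ consists of the vectors $e_a$ with $Pe_a=0$, together
with the vectors $e_a-e_{a(b)}$ with $Pe_a=e_b$ and $a\neq a(b)$. With these choices only the constants
$0,\pm1$ occur.
\end{proof}

\section{The Lower Bounds}\label{sec:hard}

It remains to write tensor programs for hard problems. Both programs below are combinatorial and use
the \emph{diagonal map} $\F^n\otimes\F^n\to\F^n$. It sends $e_a\otimes e_a$ to $e_a$, and
$e_a\otimes e_b$ to $0$ when $a\neq b$.

\begin{proposition}\label{prop:qbf}
\MIXED{} is $\PSPACE$-hard.
\end{proposition}

\begin{proof}
We reduce from the problem of deciding whether a closed quantified Boolean formula $\Psi$ is true,
which is $\PSPACE$-complete \cite{SM}. Let its variables be $z_1,\dots,z_n$, and take $k=n+1$. To a
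formula $\psi$ whose free variables are indexed by $S\subseteq[n]$ we associate
\[
T_\psi=\sum_{a\in\{0,1\}^S}\Big(\bigotimes_{i\in S}e_{a_i}\Big)\otimes e_{\psi(a)} .
\]
The modes in $S$ and the last mode have dimension $2$, and the other modes have dimension $1$. We
compute $T_\psi$ for every subformula of $\Psi$, from the leaves up.

If $\psi$ is a variable, then $T_\psi$ has two non-zero entries, and we list them. For a negation we
exchange $e_0$ and $e_1$ in the last mode. For $\psi\circ\chi$ with $\circ\in\{\wedge,\vee\}$, we form
$T_\psi\boxtimes T_\chi$, apply the diagonal map at every variable that is free in both formulas, and
apply $e_b\otimes e_{b'}\mapsto e_{b\circ b'}$ to the last mode.

For a quantifier over a free variable $z_i$ of $\psi$, we apply each of the two coordinate functionals
to mode $i$ of $T_\psi$. This gives the tensors of $\psi|_{z_i=0}$ and $\psi|_{z_i=1}$, which we combine
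by $\wedge$ or $\vee$. A quantifier over a variable that is not free is ignored.

At the end $T_\Psi$ is $e_1$ if $\Psi$ is true and $e_0$ if it is false. We apply the functional
$e_0\mapsto1$, $e_1\mapsto0$ to the last mode, so that the output is zero exactly when $\Psi$ is true.
All maps used are surjective, the width is at most $4$, and the length is $O(n|\Psi|)$. Now apply
Theorem~\ref{thm:sim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
Let $G$ be the adjacency matrix of the graph, which has zero diagonal. For $1\le i<j\le k$, let
$G_{ij}$ be the tensor that equals $G$ on modes $i,j$ and has dimension $1$ in every other mode.

Multiply these tensors together one at a time. After each Kronecker product, apply the diagonal map
at each mode where both factors had dimension $n$; there are at most two such modes. The output is the
tensor
\[
T(a_1,\dots,a_k)=\prod_{i<j}G(a_i,a_j),
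\]
which is non-zero exactly when there is a $k$-clique. The program has length $O(k^2)$, width at most
$n^2$, and $O(k^2n^2)$ listed entries. Theorem~\ref{thm:sim} gives a circuit of size $O(k^3n^4)$.

An identity test running in time $f(k)s^{o(k)}$ would therefore solve $k$-Clique in time
$g(k)n^{o(k)}$ for some computable $g$. By Chen, Huang, Kanj and Xia \cite{CHKX}, no such algorithm
exists unless the Exponential Time Hypothesis fails.
\end{proof}

\section{Testing in Polynomial Space}\label{sec:upper}

A circuit of size $s$ may have monomials of exponential length, so we cannot simply search for a
non-zero coefficient. Instead we evaluate the circuit on matrices of exponential size that have short
descriptions. These come from the following lemma, which is the basis isolation argument of
\cite{AGKS}. We include the proof because we need the explicit form of the weights.

\begin{lemma}\label{lem:isolate}
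Let $K$ be a field, $M_0,M_1\in K^{W\times W}$, $\alpha,\beta\in K^W$ and $1\le d\le2^s$. For a binary
word $a=a_1a_2\cdots$ write $M_a=M_{a_1}M_{a_2}\cdots$. Suppose that $\alpha^TM_a\beta\ne0$ for some
$a\in\{0,1\}^d$. Then there are primes $p_0,\dots,p_s$ and an integer $B$, each with $O(s+\log W)$
bits, such that the weights
\[
\omega_t=\sum_{\ell=0}^sB^{s-\ell}\,(2^t\bmod p_\ell)
\]
satisfy $\sum_{a\in\{0,1\}^d}(\alpha^TM_a\beta)\,z^{\sum_ta_t\omega_t}\neq0$ in $K[z]$.
\end{lemma}

\begin{proof}
For $0\le\ell\le s$, cut $[d]$ into consecutive intervals of length $2^\ell$, the last one possibly
shorter. These are the intervals of level $\ell$. For a word $a$ indexed by an interval $I$, put
\[
\nu_\ell(a)=\sum_{t\in I}a_t\,(2^t\bmod p_\ell),\qquad
\Omega_\ell(a)=B\,\Omega_{\ell-1}(a)+\nu_\ell(a),\qquad\Omega_{-1}=0 .
\]
The primes will be below a bound that depends only on $s$ and $W$. We fix $B$ in advance to exceed
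$2^s$ times this bound, so that $0\le\nu_\ell<B$. Then every strict inequality between
$\Omega_{\ell-1}$-weights persists for $\Omega_\ell$.

We choose the primes one at a time so that the following holds. Each interval $I$ of level $\ell$ has
a set $S_I$ of at most $W^2$ words with distinct $\Omega_\ell$-weights, such that for every other word
$a$ on $I$, the matrix $M_a$ lies in the span of the $M_b$ with $b\in S_I$ and
$\Omega_\ell(b)<\Omega_\ell(a)$.

Define a set $C_I$ of candidates as follows. At level $0$ it consists of both one-letter words. At a
higher level it consists of the concatenations of words from $S_{I'}$ and $S_{I''}$, where $I',I''$ are
the two parts of $I$ at the previous level; if there is only one part $I'$, we take $C_I=S_{I'}$.
Expanding the two halves of a word by induction shows that the matrix of a non-candidate lies in the
span of the matrices of candidates of strictly smaller $\Omega_{\ell-1}$-weight.

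Over all intervals of level $\ell$ there are at most $Q=2^s(2W)^8$ pairs of distinct candidates $a,b$ on
a common interval. For each pair, $\sum_t(a_t-b_t)2^t$ is a non-zero integer with at most $d+1$ prime
factors. So one of the first $Q(2^s+1)+1$ primes divides none of these integers. Take it as $p_\ell$;
it has $O(s+\log W)$ bits.

The candidates on each interval now have distinct values of $\nu_\ell$, and hence distinct
$\Omega_\ell$-weights. Let $S_I$ consist of the candidates whose matrix is not in the span of the
matrices of lighter candidates. These matrices are linearly independent, so $|S_I|\le W^2$, and the
required property holds.

At level $s$ there is a single interval, and $\Omega_s(a)=\sum_ta_t\omega_t$. Among the words with
$\alpha^TM_a\beta\neq0$, any word of least weight must belong to $S_{[d]}$. There is therefore exactly
one such word, and its term cannot cancel.
\end{proof}

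\begin{proposition}\label{prop:upper}
\MIXED{} is in $\PSPACE$.
\end{proposition}

\begin{proof}
Let a circuit of size $s$ compute $f$. We may assume $k\le s$, and we write $\poly$ for a polynomial in
the length of the input. The circuit unfolds to a formula with fewer than $D=2^s$ nodes, so
$\deg f\le D$.

Number the two letters of each block $0$ and $1$. Let $\xi_{j,t,a}$ be commuting variables, and let
$X_{j,a}$ be the matrix $\sum_{t=1}^D\xi_{j,t,a}E_{t-1,t}$ acting on the $j$th factor of a $k$-fold
tensor product of spaces with basis $\{0,\dots,D\}$. Matrices of different blocks commute, so $f(X)$ is
well defined. Its entry in row $(0,\dots,0)$ and column $(d_1,\dots,d_k)$ is
\[
P=\sum_w f_w\prod_{j=1}^k\prod_{t=1}^{d_j}\xi_{j,t,w_{j,t}} ,
\]
where $w$ ranges over the $k$-tuples of words of lengths $d_1,\dots,d_k$, and $f_w$ is the coefficient of
$w$ in $f$. Suppose that $f\ne0$, and choose the $d_j$ so that $P\neq0$.

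For $j=1,\dots,k$ in turn we substitute $\xi_{j,t,0}=1$ and $\xi_{j,t,1}=z_j^{\omega_{j,t}}$, keeping $P$
non-zero. If $d_j=0$, any weights will do. Otherwise let $K$ be the field generated over $\Q$ by the
$z_i$ with $i<j$ and the $\xi_{i,t,a}$ with $i>j$. Evaluate the formula on the current matrices for all
blocks except $j$, and leave the letters of block $j$ free. The result is a matrix of size
$r=(D+1)^{k-1}$ over $K\langle x_j,y_j\rangle$. If $g$ is its entry in row $0$ and column
$(d_i)_{i\ne j}$, then the current $P$ equals $\sum_{a\in\{0,1\}^{d_j}}g_a\prod_t\xi_{j,t,a_t}$.

The usual series--parallel construction expresses $g$ as a sum over source--sink paths in an acyclic
graph with $W=O(rD)$ vertices, whose edges are labelled by elements of $K$ and by letters. Let
$C,C_0,C_1$ be the weighted adjacency matrices of the constant edges and of the edges labelled by the
two letters. Then $g_a=\alpha^TM_a\beta$, where
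\[
M_0=(I-C)^{-1}C_0,\quad M_1=(I-C)^{-1}C_1,\quad
\alpha=e_{\mathrm{source}},\quad\beta=(I-C)^{-1}e_{\mathrm{sink}} .
\]
Since $\log W=O(ks)$, Lemma~\ref{lem:isolate} provides suitable weights $\omega_{j,t}$, described by
$\poly$ bits.

After $k$ steps, $P$ is a non-zero integer polynomial in $z_1,\dots,z_k$. Its degree and the bit length
of its coefficients are at most $2^{\poly}$. It is therefore non-zero at an integer point with $\poly$
bits. Its value there has at most $2^{\poly}$ bits, so it is non-zero modulo some prime $q$ with $\poly$
bits.

The algorithm runs through all choices of the $d_j$, the descriptions of the weights, the point and $q$.
For each choice it computes the relevant entry of $f(X)$ modulo $q$ by recursion on the circuit. At a
product gate it sums over the middle index, one value at a time. At a leaf it computes the entry by
modular exponentiation. The recursion has depth at most $s$ and stores $\poly$ bits at each level. If
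$f=0$ then every result is zero, and if $f\ne0$ then some result is non-zero.
\end{proof}

Propositions~\ref{prop:qbf} and \ref{prop:upper} together prove Theorem~\ref{thm:main}.

\section{Other Algebras and Circuits of Low Degree}\label{sec:other}

\subsection{Tensor Powers of an Arbitrary Algebra}

In a general algebra Lemma~\ref{lem:free} is not available. We use a version of Example~\ref{ex:comm}
instead, and move to a new factor each time one has been used.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Put $c_j=[x_j,y_j]$. For $b\in\{0,1\}$ define
\[
E_{j,b}(u)=u\,c_j+(b-y_j)\,[x_j,u],
\]
which costs $O(1)$ nodes. Suppose that $u=u_0+y_ju_1$, where $u_0,u_1$ do not involve the $j$th factor.
Then $[x_j,u]=c_ju_1$ and $uc_j=c_ju_0+y_jc_ju_1$, so
\begin{equation}\label{eq:eval}
E_{j,b}(u)=c_j\,(u_0+b\,u_1).
\end{equation}

A \emph{representation} of a Boolean function $g$ assigns a different factor to each variable of $g$; we
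call these factors \emph{live}. It also specifies two nodes, computing $J$ and $u=J\hat g$. Here $J$ is a
product of powers of elements $c_j$ from factors that are not live, and $\hat g$ is the multilinear
polynomial in the live $y_j$ that agrees with $g$ on Boolean points. Since $[x,y]$ is not nilpotent, $J$
is a tensor product of non-zero elements, and so $J\ne0$.

A single variable is represented by $J=1$ and $u=y_j$. Negation replaces $u$ by $J-u$. By
\eqref{eq:eval}, we can set the variable in factor $j$ to $b$ by replacing $(u,J)$ with
$(E_{j,b}(u),Jc_j)$. We can move this variable to a factor $j'$ that has never been used, by replacing
$(u,J)$ with
\[
\big((1-y_{j'})E_{j,0}(u)+y_{j'}E_{j,1}(u),\ Jc_j\big).
\]

To form $g\wedge g'$, first move all the variables of both representations to distinct unused factors.
Then $(uu',JJ')$ represents the conjunction of $g$ and $g'$ on disjoint copies of their variables.
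Whenever factors $j$ and $j'$ carry copies of the same variable, merge them into an unused factor $j''$
by replacing $(u,J)$ with
\[
\big((1-y_{j''})E_{j,0}E_{j',0}(u)+y_{j''}E_{j,1}E_{j',1}(u),\ Jc_jc_{j'}\big).
\]

Disjunctions and quantifiers are expressed through these operations. For a closed quantified formula
$\Psi$ with $n$ variables, we thus obtain a representation using $O(n|\Psi|)$ nodes and factors. Its
element $J-u$ equals $0$ if $\Psi$ is true, and equals $J\ne0$ if $\Psi$ is false.
\end{proof}

\subsection{Weyl Algebras}\label{sec:weyl}

Let $A_k$ be the Weyl algebra over $\Q$, generated by $y_j,\partial_j$ for $1\le j\le k$. Generators
with different indices commute, and $[\partial_j,y_j]=1$. If every node of a circuit computes an element
of degree at most $D$, then expanding each node in normal form tests the circuit with $(D+1)^{O(k)}$
field operations per node. The next proposition shows that the linear dependence of the exponent on $k$
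is necessary under the Exponential Time Hypothesis.

\begin{proposition}
Theorem~\ref{thm:clique} holds with $A_k$ in place of $R_k$, for circuits in which every node computes
an element of degree $O(kn^2)$.
\end{proposition}

\begin{proof}
We simulate the same tensor program, of width at most $N=n^2$. Number the basis vectors of each mode
from $0$, and represent $T$ by a non-zero integer multiple of $\sum_aT(a)\prod_jy_j^{a_j}$.

On polynomials in the $y_j$, the operator $\delta_j(u)=[\partial_j,u]$ is the derivative with respect to
$y_j$. If $u$ has degree less than $N$ in $y_j$, then by Taylor's formula the coefficient of $y_j^a$ in
$u$ is
\[
\sum_{i=a}^{N-1}\frac{(-y_j)^{i-a}}{a!\,(i-a)!}\ \delta_j^{\,i}(u).
\]
Multiplying by $N!$ clears the denominators. So with $O(N^2)$ nodes we can apply, up to the factor $N!$,
any integer linear map on the polynomials of degree less than $N$ in $y_j$. This implements step (c).

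For step (b), let the first factor have format $(n_j)$. Apply $y_j^b\mapsto y_j^{n_jb}$ to every mode of
the second factor, and multiply. Step (a) is immediate. Each of the $O(k^2)$ steps costs $O(kN^2)$ nodes,
and all degrees are $O(kN)$.
\end{proof}

\subsection{Circuits of Low Degree}

Recall that $\GapP$ consists of the sums of exponentially many integers, each computable in polynomial
time. A language is in $\CeqP$ if it is the zero set of a $\GapP$ function \cite{FFK}. Deciding whether
a CNF formula has exactly $r$ satisfying assignments, with $r$ part of the input, is $\CeqP$-complete
\cite{Wag}.

\begin{proof}[Proof of Theorem~\ref{thm:lowdeg}]
For a $k\times k$ integer matrix $M$, let $g=\prod_{t=1}^k\sum_{j=1}^kM_{tj}y_j$. The operators
$u\mapsto[x_j,u]$ commute with one another, and the $j$th one annihilates every monomial of $g$ that does
not contain $y_j$. The only monomial of degree $k$ that contains every $y_j$ is $y_1\cdots y_k$, and its
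coefficient is $\Per(M)$. Hence
\[
[x_1,[x_2,\dots,[x_k,g]\cdots]]=\Per(M)\,c_1\cdots c_k,\qquad c_j=[x_j,y_j].
\]
The left side has a circuit of size $O(k^2)$ and formal degree $O(k)$. The product $c_1\cdots c_k$ is
non-zero, as it is a tensor product of non-zero elements.

Valiant \cite{Val} constructs in polynomial time, from a CNF formula, an integer matrix $M$ and an integer
$e\ge0$ such that $\Per(M)$ is $4^e$ times the number of satisfying assignments. Subtracting
$4^er\,c_1\cdots c_k$ from the circuit above gives a circuit that is zero exactly when this number is $r$.
This proves hardness, both for $R_k$ and for $A^{\otimes k}$.

For membership, let a circuit of size $s$ and formal degree at most $D$ compute $f\in R_k$. A \emph{parse
tree} is obtained from the unfolded formula by starting at the root and keeping one child of each sum and
both children of each product. It has at most $D$ leaves and $sD$ nodes. Let $\gamma(\tau)$ be the product
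of the constants of a parse tree $\tau$, and let $w(\tau)$ be the $k$-tuple of words spelled by its
variables. Then $f=\sum_\tau\gamma(\tau)w(\tau)$, and so
\[
\sum_wf_w^2=\sum_{\tau,\tau':\ w(\tau)=w(\tau')}\gamma(\tau)\gamma(\tau').
\]
This is a $\GapP$ function, and it vanishes if and only if $f=0$.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:open}

We have shown that identity testing for circuits becomes intractable when commuting and non-commuting
variables are mixed. Commutation between blocks lets a single gate store a tensor, and non-commutation
inside a block lets the circuit act on one index of that tensor. The following questions remain open.

\begin{itemize}
\item Can invertibility of a symbolic matrix over the skew field of $R_k$ be tested in randomized
polynomial time when $k$ is part of the input? Our reductions do not answer this. Each commutator uses
its argument twice, so our circuits unfold to formulas of exponential size. We do not know the answer
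for formulas without division either, nor for symbolic matrices over Weyl algebras.
\item Can circuits of exponential degree on a single block be tested in randomized polynomial time? More
generally, is there a test for $k$ blocks that runs in time $s^{O(k)}$, matching Theorem~\ref{thm:clique}?
\item What is the complexity of identity testing for circuits in the Weyl algebra $A_1$? Our methods need
many commuting copies and give no hardness for a single one.
\end{itemize}

\begin{thebibliography}{AGKS15}

\bibitem[ACM24]{ACM} V.~Arvind, A.~Chatterjee and P.~Mukhopadhyay.
Trading determinism for noncommutativity in Edmonds' problem. FOCS, 2024.

\bibitem[AGKS15]{AGKS} M.~Agrawal, R.~Gurjar, A.~Korwar and N.~Saxena.
Hitting-sets for ROABP and sum of set-multilinear circuits. \emph{SIAM J. Comput.} 44, 2015.

\bibitem[AJMR19]{AJMR} V.~Arvind, P.~Joglekar, P.~Mukhopadhyay and S.~Raja.
Randomized polynomial-time identity testing for noncommutative circuits.
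\emph{Theory of Computing} 15, 2019.

\bibitem[BW05]{BW} A.~Bogdanov and H.~Wee.
More on noncommutative polynomial identity testing. CCC, 2005.

\bibitem[CHKX06]{CHKX} J.~Chen, X.~Huang, I.~Kanj and G.~Xia.
Strong computational lower bounds via parameterized complexity. \emph{J. Comput. Syst. Sci.} 72, 2006.

\bibitem[FFK94]{FFK} S.~Fenner, L.~Fortnow and S.~Kurtz.
Gap-definable counting classes. \emph{J. Comput. Syst. Sci.} 48, 1994.

\bibitem[GGOW15]{GGOW} A.~Garg, L.~Gurvits, R.~Oliveira and A.~Wigderson.
Operator scaling: theory and applications. arXiv:1511.03730.

\bibitem[HK91]{HK} T.~Harju and J.~Karhum\"aki.
The equivalence problem of multitape finite automata. \emph{Theoret. Comput. Sci.} 78, 1991.

\bibitem[IM83]{IM} O.~Ibarra and S.~Moran.
Probabilistic algorithms for deciding equivalence of straight-line programs. \emph{J. ACM} 30, 1983.

\bibitem[IQS18]{IQS} G.~Ivanyos, Y.~Qiao and K.~V.~Subrahmanyam.
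Constructive non-commutative rank computation is in deterministic polynomial time.
\emph{Comput. Complexity} 27, 2018.

\bibitem[LS26]{LS} F.~Lakhani and N.~Saxena.
Matrix identities are hard: fast blackbox PIT for noncommutative exponential-size constant-depth
homogeneous circuits. ECCC TR26-173, 2026.

\bibitem[Lu26]{Lu} Z.~Lu.
Explicit matrix hitting points for noncommutative algebraic branching programs. arXiv:2610.37677.

\bibitem[Mal11]{Mal} G.~Malod.
Succinct algebraic branching programs characterizing non-uniform complexity classes. FCT, 2011.

\bibitem[KVV20]{KVV} I.~Klep, V.~Vinnikov and J.~Vol\v{c}i\v{c}.
Multipartite rational functions. \emph{Doc. Math.} 25, 2020.

\bibitem[Poi08]{Poi} B.~Poizat.
\`A la recherche de la d\'efinition de la complexit\'e d'espace pour le calcul des polyn\^omes \`a la
mani\`ere de Valiant. \emph{J. Symbolic Logic} 73, 2008.

\bibitem[RS05]{RS} R.~Raz and A.~Shpilka.
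Deterministic polynomial identity testing in non-commutative models. \emph{Comput. Complexity} 14, 2005.

\bibitem[Sch80]{Sch} J.~Schwartz.
Fast probabilistic algorithms for verification of polynomial identities. \emph{J. ACM} 27, 1980.

\bibitem[Sha92]{Sha} A.~Shamir. IP = PSPACE. \emph{J. ACM} 39, 1992.

\bibitem[She92]{She} A.~Shen. IP = PSPACE: simplified proof. \emph{J. ACM} 39, 1992.

\bibitem[SM73]{SM} L.~Stockmeyer and A.~Meyer.
Word problems requiring exponential time. STOC, 1973.

\bibitem[Val79]{Val} L.~Valiant.
The complexity of computing the permanent. \emph{Theoret. Comput. Sci.} 8, 1979.

\bibitem[Wag86]{Wag} K.~Wagner.
The complexity of combinatorial problems with succinct input representation.
\emph{Acta Informatica} 23, 1986.

\bibitem[Wor13]{Wor} J.~Worrell.
Revisiting the equivalence problem for finite multitape automata. ICALP, 2013.

\end{thebibliography}
\end{document}
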